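# $(2+1)$-dimensional AKNS($-N$) Systems: Hirota Bilinear Forms for All $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Hirota bilinear form of the $(2+1)$-dimensional AKNS($-N$) system for every $N$. It involves only the variables $x,y,t$, and its auxiliary functions have no poles on soliton solutions. We prove that pole-free auxiliary functions can be chosen local if and only if $N\le4$. We also prove that a set of $r$ functions, local or not, bilinearizes the system for at most $32r^3+8r$ values of $N$. For all $N$ we obtain determinant solutions, the local and nonlocal reductions, and $M$-soliton solutions of the reduced equations.

## 1 Introduction

The flows $cu_{t_N}=\mathcal R^Nu_x$, $u=(p,q)^T$, of the AKNS hierarchy [1] are generated by

$$\mathcal R=\begin{pmatrix}-pD^{-1}q+\frac12D&-pD^{-1}p\\ qD^{-1}q&qD^{-1}p-\frac12D\end{pmatrix},\qquad D=\partial_x .$$

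Gürses and Pekcan [2] introduced the $(2+1)$-dimensional AKNS($-N$) system

$$\mathcal R(u_t)-a\,\mathcal R^N(u_x)=b\,u_y ,\tag{1}$$

where $a,b$ are constants, which we take to be nonzero.

They bilinearized (1) for $N\le2$ in [2], with $p=g/f$ and $q=h/f$. In [3] they treated $N=3,4$, using auxiliary functions $s,\tau$ defined by $D_x^2\{g\cdot g\}=fs$ and $D_x^2\{h\cdot h\}=f\tau$, and found one-soliton solutions and reductions. In [4] they reached $N=5,6$ for the $(1+1)$-dimensional flows, but there the additional auxiliary functions are defined by cubic and quartic relations.

If all the intermediate times are admitted as independent variables, the hierarchy has a well-known recursive bilinear form [5]. Double Wronskian solutions and their reductions are known in that setting [6], and also for the breaking soliton hierarchy [7]. The case $a=0$ of (1) is treated by bilinear methods in [8, 9]. Darboux transformations for negative flows are given in [10].

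In this work we bilinearize (1) for all $N$ without extra independent variables, and show why the forms of [3] cannot be continued. The same results hold for the AKNS($N$) flows. Section 2 gives the bilinear form and Section 3 its solutions. Section 4 contains the two impossibility theorems, which to our knowledge have no earlier counterpart. Sections 5 and 6 treat the reduced equations.

The tools of Sections 2 and 3 are classical. Our auxiliary functions are expansion coefficients of the Zakharov–Shabat wave functions, and the identities between their generating series appear in nonlinear form in Vekslerchik's functional representation [11]. The determinant solutions follow the pattern of the Atiyah–Ward ansatz [12], and we verify them through the link between orthogonal polynomials and the Toda lattice [13].

## 2 Hirota bilinear forms of the AKNS($-N$) systems for all $N$

Let $P_0=p$, $Q_0=-q$ and

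$$P_{j+1}=P_{j,x}-2pA_j,\qquad Q_{j+1}=-Q_{j,x}+2qA_j,\qquad A_{j,x}=qP_j+pQ_j ,\tag{2}$$

where $A_j$ is a differential polynomial in $p,q$ without constant term. Then $\mathcal R^Nu_x=2^{-N}(P_{N+1},Q_{N+1})^T$. With $a_N=2^{-N}a$ and $W_x=(pq)_t$, the system (1) reads

$$bp_y=\tfrac12p_{xt}-pW-a_NP_{N+1},\qquad bq_y=-\tfrac12q_{xt}+qW-a_NQ_{N+1}.\tag{3}$$

We substitute

$$p=g/f,\qquad q=h/f,\qquad W=-(f_x/f)_t ,\tag{4}$$

and write

$$f_0=\hat f_0=f,\quad g_0=g,\quad h_0=h,\qquad f_1=-\hat f_1=f_x,\quad g_1=g_x,\quad h_1=-h_x .$$

The bilinear form of AKNS($-N$) is

$$(bD_y-\tfrac12D_xD_t)\{g\cdot f\}+a_N\sum_{i=0}^ND_x\{g_i\cdot\hat f_{N-i}\}=0,\tag{5}$$

$$(bD_y+\tfrac12D_xD_t)\{h\cdot f\}+a_N\sum_{i=0}^ND_x\{h_i\cdot f_{N-i}\}=0,\tag{6}$$

$$D_x^2\{f\cdot f\}=-2gh.\tag{7}$$

For $N\ge2$ it contains $4(N-1)$ auxiliary functions $f_j,g_j,\hat f_j,h_j$, $2\le j\le N$. They satisfy

$$\begin{aligned}
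&D_x\{f_j\cdot f\}=-g_{j-1}h, && g_jf-gf_j=D_x\{g_{j-1}\cdot f\},\\
&\sum_{i=0}^jf_i\hat f_{j-i}+\sum_{i=0}^{j-2}g_ih_{j-2-i}=0,\qquad && h_jf-h\hat f_j=-D_x\{h_{j-1}\cdot f\}.
\end{aligned}\tag{8}$$

**Theorem 1.** *Let $N\ge0$, and consider smooth functions on a box in $\mathbb R^3$. Every solution of (5)–(8) with $f$ nowhere zero gives, through (4), a solution of (3). Every solution of (3) arises in this way.*

*Proof.* Assume (7). For $j=1$ the equations (8) hold by (7) and the definitions. For $j\ge2$ they determine $f_j$ by a quadrature, and then $g_j,\hat f_j,h_j$ algebraically. So (8) is always solvable, and any solution for $j\le N$ extends to all $j$.

Introduce the formal series

$$(\alpha,\beta,\hat\alpha,\hat\beta)=f^{-1}\sum_{j\ge0}(f_j,g_j,\hat f_j,h_j)\,w^j .$$

Then (8) becomes

$$\alpha_x=-wq\beta,\quad w\beta_x=\beta-p\alpha,\quad w\hat\beta_x=q\hat\alpha-\hat\beta,\quad \alpha\hat\alpha+w^2\beta\hat\beta=1 .\tag{9}$$

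Differentiating the last equation gives $\hat\alpha_x=wp\hat\beta$. Put $B=\beta\hat\alpha$, $C=-\alpha\hat\beta$ and $A=w\beta\hat\beta$. These equations yield

$$B-p=w(B_x-2pA),\qquad C+q=w(-C_x+2qA),\qquad A_x=qB+pC,$$

$$A=w(A^2-BC).\tag{10}$$

By induction, (10) and the first two relations show that the coefficients of $B,C,A$ are differential polynomials in $p,q$ without constant term. They satisfy (2), so they equal $P_j,Q_j,A_j$, whatever constants were chosen in the quadratures.

The same equations give

$$w(\beta_x\hat\alpha-\beta\hat\alpha_x)=B-p,\qquad w(\hat\beta_x\alpha-\hat\beta\alpha_x)=C+q .$$

The coefficients of $w^{N+1}$ are

$$\sum_{i=0}^ND_x\{g_i\cdot\hat f_{N-i}\}=f^2P_{N+1},\qquad \sum_{i=0}^ND_x\{h_i\cdot f_{N-i}\}=f^2Q_{N+1}.\tag{11}$$

We also have $D_xD_t\{g\cdot f\}=f^2(p_{xt}-2pW)$, and likewise for $h$. Hence (5) and (6) are the equations (3) multiplied by $f^2$. Equation (7) says that $(f_x/f)_x=-pq$, which gives $W_x=(pq)_t$.

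Conversely, let $(p,q,W)$ solve (3). Since $W_x=(pq)_t$, there is a function $v$ with $v_x=-pq$ and $v_t=-W$. Take $f=\exp\int v\,dx$, $g=pf$, $h=qf$, and solve (8). ∎

By (11), the AKNS($N$) flow is bilinearized by (7), (8) and

$$2^NcD_{t_N}\{g\cdot f\}=\sum_iD_x\{g_i\cdot\hat f_{N-i}\},\qquad 2^NcD_{t_N}\{h\cdot f\}=\sum_iD_x\{h_i\cdot f_{N-i}\}.$$

## 3 Soliton solutions of the AKNS($-N$) systems

Let $\varphi$ be any smooth solution of the linear equation

$$b\varphi_y=\tfrac12\varphi_{xt}-a_N\partial_x^{N+1}\varphi .\tag{12}$$

Put $T_n=\det(\partial_x^{i+j}\varphi)_{0\le i,j<n}$, with $T_0=1$ and $T_n=0$ for $n<0$.

**Theorem 2.** *For $n\ge1$, the functions $(f,g,h)=(T_n,T_{n+1},-T_{n-1})$ solve (5)–(8) where $T_n\neq0$. All the auxiliary functions can be taken to be polynomials in the $x$-derivatives of $\varphi$.*

*Proof.* Define a linear functional on polynomials in $z$ by $\mu(z^j)=\partial_x^j\varphi$. Let $X$ be the monic polynomial of degree $n$, and $Y$ the polynomial of degree less than $n$, such that

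$$\mu(z^jX)=0,\qquad\mu(z^jY)=\delta_{j,n-1},\qquad0\le j<n .$$

By Cramer's rule, the coefficients of $fX$ and $fY$ are polynomials in the moments $\mu(z^j)$, and

$$X=z^n-\frac{f_x}{f}z^{n-1}+\cdots,\quad Y=-qz^{n-1}+\cdots,\quad \mu(X^2)=p,\quad\mu(Y^2)=-q .$$

Let $\delta$ be any variation of the moments, and let $\mu_\delta$ be the functional with moments $\delta\mu(z^j)$. For $\deg\Phi<n$ we have $\mu(\Phi\,\delta X)=-\mu_\delta(\Phi X)$ and $\mu(\Phi\,\delta Y)=-\mu_\delta(\Phi Y)$. It follows that

$$\delta p=\mu_\delta(X^2),\qquad\delta q=\mu_\delta(Y^2),\qquad\delta(f_x/f)=\mu_\delta(XY).\tag{13}$$

For $\delta=\partial_x$ we have $\mu_x(\Phi)=\mu(z\Phi)$. The same relations then give

$$X_x=-pY,\qquad Y_x=-zY-qX,\tag{14}$$

and $(f_x/f)_x=\mu(zXY)=-pq$, which is (7).

If a functional $\nu$ satisfies $\nu_x(\Phi)=\nu(z\Phi)$, then (14) implies

$$\begin{gathered}\nu(zX^2)=\partial_x[\nu(X^2)]+2p\,\nu(XY),\qquad \nu(zY^2)=-\partial_x[\nu(Y^2)]-2q\,\nu(XY),\\ \partial_x[\nu(XY)]=-q\,\nu(X^2)-p\,\nu(Y^2).\end{gathered}\tag{15}$$

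We have not yet used (12), so we may regard $\varphi,\varphi_x,\dots$ as indeterminates. Give $\partial_x^j\varphi$ the weight $j$. A rational function of positive weight with zero $x$-derivative vanishes. Both $A_j$ and $\mu(z^jXY)$ have weight $j+1$. Applying (15) to $\nu=\mu(z^j\,\cdot)$, we therefore obtain by induction

$$P_j=\mu(z^jX^2),\qquad Q_j=\mu(z^jY^2),\qquad A_j=-\mu(z^jXY).\tag{16}$$

Equation (12) says that $b\mu_y(\Phi)=\frac12\mu_t(z\Phi)-a_N\mu(z^{N+1}\Phi)$. Take $\Phi=X^2$ and $\Phi=Y^2$. Using (13), (16), and (15) with $\nu=\mu_t$, we get exactly (3).

For the auxiliary functions take

$$\alpha=\sum_jw^j\mu(z^{n-1+j}Y),\quad\beta=\sum_jw^j\mu(z^{n+j}X),\quad\hat\alpha=w^nX(1/w),\quad\hat\beta=-w^{n-1}Y(1/w).$$

By (14), these satisfy the first three equations of (9) and $\hat\alpha_x=wp\hat\beta$. So $\alpha\hat\alpha+w^2\beta\hat\beta$ has zero $x$-derivative. Its coefficient of $w^j$ has weight $j$, so the series equals $1$. The relation $\mu(XY)=0$ gives the normalization $f_1=f_x$. After multiplication by $f$, all the coefficients are polynomials in the moments. ∎

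To obtain solitons, take $\varphi=E_1+\dots+E_L$ with

$$E_i=\exp\!\Big(\kappa_ix-\frac{a_N}{b}\kappa_i^{N+1}y+\psi_i(2bt+\kappa_iy)\Big).\tag{17}$$

Here the $\kappa_i$ are distinct complex numbers and the $\psi_i$ are arbitrary entire functions. The Cauchy–Binet formula gives

$$T_n=\sum_{|S|=n}\Delta_S^2E_S,\qquad \Delta_S=\prod_{i<j,\ i,j\in S}(\kappa_i-\kappa_j),\qquad E_S=\prod_{i\in S}E_i .\tag{18}$$

The $M$-soliton solution is the case $L=2M$, $n=M$. For $M=1$ and linear $\psi_i$ it is the solution of [3], with $e^{\theta_1}=(\kappa_1-\kappa_2)^2E_1$ and $e^{\theta_2}=-1/E_2$.

## 4 Auxiliary functions of the bilinear forms

In the bilinear forms of [2, 3], and in (5), the first equation is

$$(bD_y-\tfrac12D_xD_t)\{g\cdot f\}+a_N\mathcal B=0,$$

where $\mathcal B$ is bilinear and contains only $x$-derivatives. Comparison with (3) forces $\mathcal B=f^2P_{N+1}$. We therefore say that a set $\{U_1,\dots,U_r\}$, containing $f,g,h$, *bilinearizes* AKNS($-N$) if

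$$f^2P_{N+1}=\sum_{i,j}\Pi_{ij}(D_x)\{U_i\cdot U_j\}\tag{19}$$

for some polynomials $\Pi_{ij}$ with constant coefficients. We place no restriction on the equations that define the $U_i$.

Only the dependence on $x$ matters here. In this section $E_i=c_ie^{\kappa_ix}$, and a *soliton solution* is a triple $(T_n,T_{n+1},-T_{n-1})$ given by (18), for any $L\ge n\ge1$.

### 4.1 Local auxiliary functions

Call $U$ *local* if $U=V/V'$, where $V$ and $V'$ are homogeneous polynomials of degrees $d+1$ and $d$ in $f,g,h$ and their $x$-derivatives, and $V'$ does not vanish on all soliton solutions. Call it *pole-free* if it is an entire function of $x$ on every soliton solution with $V'\not\equiv0$. This is necessary for its Hirota expansion to terminate.

By (7), $D_x^2\{T_m\cdot T_m\}=2T_{m+1}T_{m-1}$. Hence the functions $s=2T_{n+2}$ and $\tau=2T_{n-2}$ of [3] are local and pole-free, and so is every $T_{n+k}$. There are essentially no others.

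**Lemma.** *Let $U$ be local and pole-free. There are finitely many polynomials $\Pi_k$ such that, for all large $n$,*

$$U(T_n,T_{n+1},-T_{n-1})=\sum_{k\in\mathbb Z}\Pi_k(\partial_x)\,T_{n+k}.$$

*Proof.* Let $U_n,V_n,V_n'$ be the results of this substitution, viewed as functions of the indeterminates $\varphi,\varphi_x,\dots$. We use two facts.

First, a finite sum of exponentials can be given arbitrary finite jets at $x=0$ and $x=1$, because the functions $\kappa^j$ and $\kappa^je^\kappa$ are linearly independent.

Second, (18) gives

$$T_{m+1}[\varphi+ce^{\kappa x}]=T_{m+1}[\varphi]+ce^{\kappa x}\,T_m[(\partial_x-\kappa)^2\varphi].\tag{20}$$

In particular, the coefficient of $c^d$ in $V'_{n+1}[\varphi+c]$ is $V'_n[\varphi_{xx}]$. So $V'_n\ne0$ for all $n\ge n_0$, for some $n_0$.

*Step 1: $U_n$ is a polynomial for $n\ge n_0$.* Otherwise, write $U_n$ in lowest terms and choose a jet at which the denominator vanishes and the numerator does not. Choose an exponential sum with this jet at $x=0$ and with $T_nV_n'\ne0$ at $x=1$. Then $U$ has a pole at $x=0$, a contradiction.

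*Step 2: the form of $U_n$.* Let $n>n_0$ and $\varphi=\sum E_i$, with $L$ large and generic parameters. By (20), the degree in each $c_i$ is at most $d+1$ for $V_n$ and exactly $d$ for $V_n'$. So $U_n$ has degree at most one in each $c_i$.

The coefficient of $E_1\cdots E_m$ in $U_n$ is a symmetric polynomial in $\kappa_1,\dots,\kappa_m$. Its value at $\kappa_2=\kappa_1$ is twice the coefficient of $E_1^2E_3\cdots E_m$, which is zero. Being symmetric, it is therefore divisible by the squared Vandermonde determinant. Thus

$$U_n=\sum_S\Delta_S^2\,u_{n,|S|}(\kappa_i:i\in S)\,E_S$$

with symmetric polynomials $u_{n,m}$.

*Step 3: $u_{n,m}$ depends only on the sum of its variables.* Add $c'e^{\kappa'x}+c''e^{\kappa''x}$ to $\varphi$, and compare the coefficients of $(c'c'')^{d+1}$ in $U_{n+2}V'_{n+2}=V_{n+2}$. Put

$$\sigma=\kappa'+\kappa'',\qquad\tilde E_i=(\kappa_i-\kappa')^2(\kappa_i-\kappa'')^2E_i ,$$

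and let $\tilde T_m$ be built from $\sum\tilde E_i$. By (20) and homogeneity, for generic parameters,

$$\sum_S\Delta_S^2\,u_{n+2,|S|+2}(\kappa',\kappa'',\kappa_i:i\in S)\,\tilde E_S=e^{-\sigma x}\,U\big(e^{\sigma x}\tilde T_n,\,e^{\sigma x}\tilde T_{n+1},\,-e^{\sigma x}\tilde T_{n-1}\big).$$

Regard the amplitudes of the $\tilde E_i$ as independent parameters. Then the right side depends on $\kappa',\kappa''$ only through $\sigma$. By symmetry, $u_{n,m}$ is a polynomial in the sum of all its variables when $n$ is large.

The same comparison with a single added constant $c$ gives $u_{n+1,m+1}(0,\cdot)=u_{n,m}(\cdot)$. Hence $u_{n,n+k}=\Pi_k(\sum\kappa_i)$ with $\Pi_k$ independent of $n$. By (18) this is the stated formula.

Finally, replacing $\varphi$ by $c\varphi$ turns $U_n$ into $c^nU(f,cg,c^{-1}h)$. So $\Pi_k=0$ for $|k|>2d+1$. ∎

**Theorem 3.** *AKNS($-N$) is bilinearized by a set of local pole-free functions if and only if $N\le4$. It is bilinearized by $f,g,h$ and their $x$-derivatives alone if and only if $N\le2$.*

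*Proof.* The forms for $N\le2$ and for $N=3,4$ are those of [2] and [3].

Conversely, suppose that (19) holds with local pole-free $U_i$, and put $m=N+1$. By (13) and (16), $P_m$ is the variation of $p$ under $\delta E_i=\kappa_i^mE_i$. By the Lemma, for large $n$ we obtain

$$T_n\,\delta T_{n+1}-T_{n+1}\,\delta T_n=\sum_{k,l}\Gamma_{kl}(\partial_x,\partial_{x'})\,T_{n+k}(x)\,T_{n+l}(x')\Big|_{x'=x}\tag{21}$$

with polynomials $\Gamma_{kl}$. Both sides are polynomials in the derivatives of $\varphi$, so (21) holds for every exponential sum.

Take $L=n+2$ and extract the coefficient of $E_1E_2E_3(E_4\cdots E_{n+2})^2$. Each of the two determinants in a product must contain $E_4\cdots E_{n+2}$. The Vandermonde factors involving $\kappa_4,\dots,\kappa_{n+2}$ are then common to all terms, and we cancel them.

In what remains, these wave numbers enter only through their sum. We set this sum equal to $-\lambda_0/2$, where

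$$\lambda_0=\kappa_1+\kappa_2+\kappa_3,\qquad\lambda_i=\lambda_0-2\kappa_i\quad(i=1,2,3).$$

The two exponents in each product are now $\pm\lambda_i/2$ for some $i\in\{0,1,2,3\}$. We get

$$\Lambda_m=\sum_{\rm cyc}(\kappa_2-\kappa_3)^2\,\Pi(\lambda_1)+\Delta^2\,\tilde\Pi(\lambda_0),\tag{22}$$

where $\Delta=\Delta_{\{1,2,3\}}$, $\Pi$ and $\tilde\Pi$ are polynomials, and

$$\Lambda_m=\sum_{\rm cyc}(\kappa_2-\kappa_3)^2(\kappa_2^m+\kappa_3^m-\kappa_1^m)=2\sum_{\rm cyc}(\kappa_1-\kappa_2)(\kappa_1-\kappa_3)\,\kappa_1^m .$$

The term with $\tilde\Pi$ comes from the products of $T_{n+2}$ and $T_{n-1}$.

Keep the part of (22) that is homogeneous of degree $m+2$. Evaluation at $\kappa=(1,0,0)$ shows that the coefficient of $\lambda^m$ in $\Pi(\lambda)$ is $1$. So for $m\ge4$,

$$\Omega_m:=\sum_{\rm cyc}(\kappa_2-\kappa_3)^2\lambda_1^m-\Lambda_m=c\,\Delta^2\lambda_0^{m-4}$$

with a constant $c$.

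The operator $\partial_{\kappa_1}+\partial_{\kappa_2}+\partial_{\kappa_3}$ maps $\Omega_m$ to $m\Omega_{m-1}$ and annihilates $\Delta$. If $m\ge6$, it follows that $\Omega_6$ is a constant multiple of $\Delta^2\lambda_0^2$. But at $\kappa=(1,0,-1)$ we have $\lambda_0=0$ and $\Omega_6=2^7-8=120$. Hence $N\le4$.

If only $f,g,h$ and their derivatives occur, then $T_{n+2}$ is absent and $c=0$. For $m\ge4$ this gives $\Omega_4=0$, whereas $\Omega_4(1,0,-1)=24$. Hence $N\le2$. ∎

The auxiliary functions of Theorem 2 have no poles. Theorem 3 shows that for $N\ge5$ this cannot be achieved without nonlocal functions, such as those given by the quadratures in (8).

### 4.2 The number of auxiliary functions

We now allow both poles and nonlocal functions. Take $n=1$, $L=3$ and divide by $E_3$. With $e_i=(\kappa_i-\kappa_3)^2E_i$ for $i=1,2$ and $e_3=-1/E_3$, we obtain

$$f=1-\sum_{i=1}^2\frac{e_ie_3}{(\kappa_i-\kappa_3)^2},\qquad g=e_1+e_2-\frac{(\kappa_1-\kappa_2)^2\,e_1e_2e_3}{(\kappa_1-\kappa_3)^2(\kappa_2-\kappa_3)^2},\qquad h=e_3 .$$

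We assume only that each $U_i$ has a *Hirota expansion* on this solution. By this we mean that $U_i$ is a formal power series in $e_1,e_2,e_3$, in which the coefficient $u_{i,S}$ of $\prod_{l\in S}e_l$ is a rational function of the $\kappa_l$, $l\in S$. This holds for local functions whose denominator is a power of $f$. It also holds for the solution of (8) in which the $f_j$, $j\ge1$, have no constant term.

Call the set *Galilean* if there is a matrix $(G_{ij}(c))$, independent of $S$, with

$$u_{i,S}(\kappa_1+c,\kappa_2+c,\kappa_3+c)=\sum_jG_{ij}(c)\,u_{j,S}(\kappa_1,\kappa_2,\kappa_3).$$

**Theorem 4.** *A set of $r$ functions with Hirota expansions bilinearizes AKNS($-N$) for at most $32r^3+8r$ values of $N$. If the set is Galilean and bilinearizes AKNS($-N$) for one $N$, then $N+2\le32r^3+8r$.*

*Proof.* The coefficient of $e_1e_2e_3$ in $f^2P_m$ is $-\Lambda_m(\kappa_1-\kappa_3)^{-2}(\kappa_2-\kappa_3)^{-2}$. It has the form $\sum_l\rho_l\kappa_l^m$. The $\rho_l$ do not depend on $m$, depend only on the differences of the $\kappa$'s, and are nonzero when the $\kappa$'s are distinct.

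So (19), with $m=N+1$, implies

$$\sum_{l=1}^3\rho_l\,\kappa_l^m=\sum_{S}\sum_{i,j}u_{i,S}\,u_{j,S^c}\,\Pi^{(m)}_{ijS}(d_S)\tag{23}$$

for some polynomials $\Pi^{(m)}_{ijS}$. Here $S$ runs over $\emptyset,\{3\},\{1\},\{2\}$, and $d_S$ is $\lambda_3,\lambda_0,\lambda_2,\lambda_1$ respectively. We show that (23) is possible for at most $32r^3+8r$ exponents $m\ge0$.

Fix $\kappa_3$ and put $\kappa_1=\xi+\eta$, $\kappa_2=\xi-\eta$. Then $\lambda_0,\lambda_3$ depend only on $\xi$, and $\lambda_1,\lambda_2$ depend only on $\eta$. For $S=\emptyset$ and $S=\{3\}$ the factor $u_{i,S}$ is constant, so the sum over $i$ can be absorbed into the polynomial. The right side of (23) is therefore a combination of $2r$ functions of $\xi$ and $2r^2$ functions of $\eta$, with coefficients that depend on $\xi,\eta$ but not on $m$.

Let $\xi$ run over a set $I$ and $\eta$ over a set $J$, with $|I|=4r^2+1$ and $|J|=4r$. Choose these sets and $\kappa_3$ generically, so that all the coefficients are finite and the $2|I||J|+1$ numbers $\xi\pm\eta,\ \kappa_3$ are positive and distinct.

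Suppose that (23) holds for a set $\mathcal M$ of $2|I||J|+1=32r^3+8r+1$ exponents, and put $v(\kappa)=(\kappa^m)_{m\in\mathcal M}$. By Descartes' rule of signs, the values of $v$ at the chosen numbers are linearly independent. So the vectors

$$\rho_1v(\xi+\eta)+\rho_2v(\xi-\eta)+\rho_3v(\kappa_3),\qquad(\xi,\eta)\in I\times J,$$

are linearly independent, and there are $16r^3+4r$ of them. By (23) they lie in a space of dimension at most $2r|I|+2r^2|J|=16r^3+2r$. This contradiction proves the first claim.

For a Galilean set, shifting all the $\kappa_l$ by $c$ in (23) gives an identity of the same form, with $(\kappa_l+c)^m$ in place of $\kappa_l^m$. Linear combinations of these identities give (23) for each of the $N+2$ exponents $0,1,\dots,m$. ∎

The set $\{f,g,h,s,\tau\}$ of [3] is Galilean, and so is the set in Theorem 1. Indeed, under $p\to e^{cx}p$, $q\to e^{-cx}q$ the system (9) is preserved by

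$$(\alpha,\beta,\hat\alpha,\hat\beta)(w)\ \to\ \Big(\alpha,\ \frac{e^{cx}\beta}{1-cw},\ \hat\alpha,\ \frac{e^{-cx}\hat\beta}{1-cw}\Big)(w'),\qquad w'=\frac{w}{1-cw},$$

and this substitution is triangular on the coefficients. Thus the smallest Galilean set that bilinearizes AKNS($-N$) has between $((N+2)/40)^{1/3}$ and $4N+3$ members.

## 5 Local and nonlocal reductions

Let $\varepsilon_j=\pm1$. We write $F^*$ for $F(\varepsilon_1x,\varepsilon_2y,\varepsilon_3t)$ in the *real* case, and for its complex conjugate in the *complex* case. For a constant, $c^*$ is $c$ or $\bar c$ respectively. Consider the reduction

$$q=kp^*,\qquad W^*=\varepsilon_1\varepsilon_3W,\qquad k\in\mathbb R\setminus\{0\}.$$

The condition on $W$ is the one satisfied by the symmetric antiderivative used in [2, 3].

Induction with (2) and (10) gives

$$kP_j^*=-(-\varepsilon_1)^jQ_j,\qquad A_j^*=(-\varepsilon_1)^{j+1}A_j .$$

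Apply $*$ to the first equation of (3) and multiply by $-k\varepsilon_1\varepsilon_3$. The result is

$$-\varepsilon_1\varepsilon_2\varepsilon_3\,b^*q_y=-\tfrac12q_{xt}+qW+(-\varepsilon_1)^N\varepsilon_3\,a_N^*\,Q_{N+1}.$$

This coincides with the second equation of (3), so that the reduction is consistent, exactly when

$$\varepsilon_1\varepsilon_2\varepsilon_3\,b^*=-b,\qquad(-\varepsilon_1)^N\varepsilon_3\,a^*=-a .\tag{24}$$

In the real case there is no local reduction and there are two nonlocal ones. One is $q=kp(-x,-y,-t)$. The other is $q=kp(x,-y,t)$ for odd $N$ and $q=kp(x,y,-t)$ for even $N$.

In the complex case each of the eight sign choices is possible, with $a$ and $b$ real or pure imaginary as (24) prescribes. One of them is local and seven are nonlocal. For $N\le4$ this agrees with [2, 3].

## 6 Soliton solutions of the reduced equations

Assume (24). Take $L=2M$, $n=M$ in (18), and put $\omega_i=\prod_{j\ne i}(\kappa_i-\kappa_j)$.

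**Theorem 5.** *Suppose that an involution $i\mapsto i'$ of $\{1,\dots,2M\}$ satisfies*

$$\kappa_{i'}=-\varepsilon_1\kappa_i^*,\qquad E_{i'}E_i^*=-\frac1{k\,\omega_{i'}^2}.\tag{25}$$

*Then $p=T_{M+1}/T_M$ solves the reduced equation. The constraints (25) can be met for every $N$, every $M$ and every reduction of Section 5.*

*Proof.* Let $\Delta$ now be the Vandermonde determinant of all $2M$ wave numbers. Then

$$\Delta_S^2=\Delta^2\,\Delta_{S^c}^2\prod_{i\in S^c}\omega_i^{-2}.$$

Sum over complements in (18). Since $(\omega_{i'}^2E_{i'})^{-1}=-kE_i^*$, we get

$$T_m=\Delta^2E_1\cdots E_{2M}\,(-k)^{2M-m}\,T_{2M-m}^* .$$

Hence $q=-T_{M-1}/T_M=kp^*$. The case $m=M$ gives $W^*=\varepsilon_1\varepsilon_3W$, because $\partial_x\partial_t\log E_i=0$.

It remains to satisfy (25). In the real case with $\varepsilon_1=-1$, take $i'=i$ and

$$\psi_i=-\tfrac12\log(-k\omega_i^2)+\text{an odd entire function}.$$

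In all other cases, choose $M$ disjoint pairs $\{\kappa_i,-\varepsilon_1\kappa_i^*\}$ of distinct numbers. In each pair choose $E_i$ freely and define $E_{i'}$ by (25). By (24), $E_{i'}$ is again of the form (17), with wave number $\kappa_{i'}$. The second constraint of the pair follows by applying $*$, since $(\omega_{i'}^2)^*=\omega_i^2$. ∎

For the real reductions with real $a,b$ and $k<0$, we may take all the $\kappa_i$ real and all the $E_i$ positive. Then $T_M>0$, and the $M$-soliton solutions are nonsingular on $\mathbb R^3$.

## 7 Conclusion

We bilinearized the $(2+1)$-dimensional AKNS($-N$) system for every $N$, and obtained $M$-soliton solutions of the system and of its local and nonlocal reductions. For bilinear forms of the shape (19), local pole-free auxiliary functions suffice exactly when $N\le4$, and no finite set of auxiliary functions serves infinitely many $N$. We have not determined the exact size of the smallest Galilean set: our lower bound has order $N^{1/3}$ and our upper bound has order $N$.
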